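\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\poly}{\mathcal H}
\newcommand{\cone}{\mathcal K}
\newcommand{\Hn}{\mathcal H_n^{\mathbb Z}}
\newcommand{\CH}{\mathrm{CH}(\Pi)}
\newcommand{\X}{X_{\vec\pi}}
\newcommand{\ba}{\mathbf A}
\newcommand{\Aeq}{\mathbf A^{=}}
\newcommand{\ma}{\mathcal A}
\newcommand{\ties}{\mathrm{Ties}}
\newcommand{\tmax}{\mathrm{Tie}^{\max}_n}
\newcommand{\tmin}{\mathrm{Tie}^{\min}_n}

\title{How Likely Is a Histogram to Lie in a Polyhedron?\\ A Short Proof by Fair Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tight bounds on the likelihood of ties in large elections rest on the PMV-in-polyhedron theorem of Xia~\cite{Xia21}. An adversary assigns strictly positive distributions to $n$ independent votes with $q$ possible values. The theorem says that the largest and the smallest probability for the histogram to lie in a given polyhedron are each $0$, $\exp(-\Theta(n))$, or $\Theta(n^{(d-q)/2})$, where $d$ is the dimension of the characteristic cone. The known proof uses an extremal problem over vectors of distributions, two local estimates from an earlier paper, and a proximity theorem from integer programming.

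We give a short, elementary proof of the full theorem that needs none of these. After one conditioning, the first $q-1$ coordinates of the histogram are independent shifted fair binomials, and both polynomial bounds follow from this representation. The integer points needed for the lower bound are found by rounding coefficients in a basis. We also recover Xia's extension to unions of polyhedra and his three theorems on the smoothed likelihood of ties.
\end{abstract}

\section{Introduction}

Three candidates run for an office, and each of $n$ agents independently names one of them uniformly at random. What is the chance that two candidates share first place? Does the answer survive when an adversary gives each agent a different distribution? What happens when the tie is described by an arbitrary system of linear inequalities?

Xia~\cite{Xia21} answered these questions with one theorem about histograms and polyhedra, and used it to address a problem of Marchant~\cite{Mar01} on multi-way ties. In the simplest cases the answer is easy to see.

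\begin{ex}\label{ex:intro}
Let $x_i$ be the number of votes for candidate $i$ in the election above. The winners are exactly $1$ and $2$ when $x_1=x_2\ge x_3+1$. The histograms with this property lie on a line, and $\Theta(\sqrt n)$ of them are within distance $\sqrt n$ of the mean. By Stirling's formula each of these has probability $\Theta(1/n)$. They contribute $\Theta(n^{-1/2})$, which is the true order.
\end{ex}

Two obstacles appear in general. When the distributions differ, point probabilities have no convenient formula. Also, a polyhedron may contain integer points with coordinate sum $n$ only for some $n$, and a given such point may be far from the mean. Most of the long proof in~\cite{Xia21} is spent on these two obstacles. This raises the following question.

\begin{center}
\emph{Can the general theorem be proved almost as directly as Example~\ref{ex:intro}?}
\end{center}

\paragraph{The Model.} We work in the smoothed social choice framework of~\cite{Xia20}. An adversary picks $\vec\pi=(\pi_1,\dots,\pi_n)\in\Pi^n$, where $\Pi$ is a fixed set of distributions over $\{1,\dots,q\}$. The votes are then drawn independently. Their histogram $\X$ is a \emph{Poisson multinomial variable (PMV)}.

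\paragraph{Our Contributions.} We answer the question affirmatively, with a new proof of the following result.

\medskip\noindent\textbf{Theorem~\ref{thm:main} (Xia's theorem, informally).} \emph{For a closed and strictly positive $\Pi$ and a polyhedron $\poly$ with an integer matrix, both $\sup_{\vec\pi}\Pr(\X\in\poly)$ and $\inf_{\vec\pi}\Pr(\X\in\poly)$ are $0$, exponentially small, or $\Theta(n^{(d-q)/2})$, and explicit conditions determine which case occurs.}

\medskip
The proof covers both adversaries, every $n$, and every real right-hand side. It consists of two lemmas and a short assembly (Appendix~\ref{app:full}), and relies only on four textbook facts stated in Section~\ref{sec:prelim}. For completeness we also derive the other four theorems of~\cite{Xia21}.

\paragraph{Technical Innovations.} We let each agent first draw a \emph{menu} of one or two values and then vote uniformly from the menu. The only two-element menus are $\{1,q\},\dots,\{q-1,q\}$. Given the menus, the coordinates $1,\dots,q-1$ of $\X$ are independent shifted fair binomials, and the differences between the agents have been absorbed into the shifts. Table~\ref{tab:compare} shows what is replaced.

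\begin{table}[htp]
\centering\small
\caption{The three main steps in the two proofs.\label{tab:compare}}
\begin{tabular}{|p{0.19\textwidth}|p{0.43\textwidth}|p{0.28\textwidth}|}
\hline
\textbf{Step} & \textbf{Proof in~\cite{Xia21}} & \textbf{This paper}\\\hline
Lower bound at a point & Minimize over all $\vec\pi$ with a given mean, reduce to $2^q$ types of agents by perturbation, and apply an i.i.d.\ estimate from~\cite{Xia20} & Multiply $q-1$ binomial probabilities\\\hline
Polynomial upper bound & Split the coordinates by Gauss--Jordan elimination, pass to a Bayesian network, and apply an anti-concentration lemma from~\cite{Xia20} & Fix all but $q-d$ of the same binomials\\\hline
Integer points near the mean & Find one by the proximity theorem of Cook et al.~\cite{CGST86}, then build a neighborhood and enumerate a sublattice in it & Round coefficients in an integer basis, which gives all the required points at once\\\hline
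\end{tabular}
\end{table}

\subsection{Related Work and Discussions}

\noindent\textbf{The original proof.} All five theorems below are Xia's~\cite{Xia21}, and the first strengthens a lemma of~\cite{Xia20}. We keep several of his ideas: the role of implicit equalities, the plan of multiplying a number of points by a point probability, a step of order $\sqrt n$ into the cone, and the rounding of convex combinations. Our Lemma~\ref{lem:coins}(a) is his Lemma~1 for large $n$, with a different proof. The passage to unions and the polyhedra that encode ties also follow~\cite{Xia21}. No result of~\cite{Xia20,Xia21} is assumed.

\paragraph{Extracting fair coins.} Splitting a Bernoulli part off a random variable is a classical device. It goes back to Kolmogorov~\cite{Kol58}, and McDonald~\cite{McD79} and Davis and McDonald~\cite{DM95} used it to prove local limit theorems. See also Aizenman et al.~\cite{AGKW09} and Giuliano and Weber~\cite{GW17}, where the conditional mean is used much as it is here. Our menus apply this device in $q-1$ directions simultaneously. Since only orders of magnitude are needed, no central limit theorem for $\X$ is required.

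\paragraph{Later work.} Xia~\cite{Xia22} extended the polyhedral approach to coalitional influence, and Kavner and Xia~\cite{KX24} applied the theorem to iterative voting. Beame, Holman, and Kornerup~\cite[Proposition~5.21]{BHK26} recently proved an explicit upper bound on the point probabilities of a PMV by conditioning on one coordinate at a time. That bound corresponds to the full-rank case of our Lemma~\ref{lem:coins}(b). We know of no proof of the whole theorem other than the original one.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Basic Setting.} Write $[q]=\{1,\dots,q\}$. The unit vectors of $\R^q$ are $e_1,\dots,e_q$, and $\one$ is their sum. We use $|x|$ for the maximum norm and $|x|_1$ for the $L_1$ norm. The \emph{sum-zero subspace} is $\mathcal Z=\{x\in\R^q:\one\cdot x=0\}$.

Let $\Delta\subseteq\R^q$ be the set of distributions over $[q]$, and let $\Delta_\epsilon$ consist of those whose entries are all at least $\epsilon$. A set $\Pi$ is \emph{strictly positive} if $\Pi\subseteq\Delta_\epsilon$ for some $\epsilon>0$. We always assume $\Pi\neq\emptyset$, and denote its convex hull by $\CH$.

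\paragraph{Asymptotic notation.} Constants may depend on all fixed data, but never on $n$ or $\vec\pi$. In a case distinction, $f(n)=\Theta(g(n))$ means that $cg(n)\le f(n)\le Cg(n)$ for every $n\ge1$ falling under that case, where $c,C>0$. Likewise $f(n)=\exp(-\Theta(n))$ means $e^{-Cn}\le f(n)\le Ce^{-cn}$. The prefactor is unavoidable, because the probability may equal $1$ for small $n$.

\paragraph{Textbook facts.} We use the following.
\begin{itemize}
\item[(F1)] \textbf{Hoeffding's inequality}~\cite{Hoe63}. Let $S$ be a sum of $n$ independent variables, each confined to an interval of length $w$. For $t>0$, both $\Pr(S\ge\mathbb ES+t)$ and $\Pr(S\le\mathbb ES-t)$ are at most $\exp(-2t^2/(nw^2))$.
\item[(F2)] \textbf{Fair binomials} (Stirling's formula; see~\cite[Ch.~VII]{Fel68}). Let $S\sim\mathrm{Bin}(N,1/2)$ with $N\ge1$. Then $\Pr(S=s)\le N^{-1/2}$ for all $s$. For every $\rho>0$ there is $c>0$ such that, for all large $N$, $\Pr(S=s)\ge cN^{-1/2}$ for every integer $s$ with $|s-N/2|\le\rho\sqrt N$.
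\item[(F3)] \textbf{Farkas' lemma}~\cite[Ch.~7]{Sch86}. If $h\cdot x\le0$ whenever $\ba x\le0$, then $h$ is a non-negative combination of the rows of $\ba$.
\item[(F4)] \textbf{Carath\'eodory's theorem}~\cite[Ch.~7]{Sch86}. For $\Pi\subseteq\Delta$, each point of $\CH$ is a convex combination of at most $q$ points of $\Pi$. In particular, $\CH$ is compact if $\Pi$ is closed.
\end{itemize}

\section{The PMV-in-Polyhedron Theorem}\label{sec:main}

\begin{dfn}[\bf PMV]
For $\vec\pi\in\Delta^n$, let $Y_1,\dots,Y_n$ be independent with $Y_j\sim\pi_j$. Then $\X=\sum_je_{Y_j}$. Its mean is $\mu=\sum_j\pi_j$.
\end{dfn}

\begin{dfn}[\bf Polyhedron and characteristic cone]
For an integer matrix $\ba$ with $q$ columns and rows $a_1,\dots,a_L$, and for $b\in\R^L$, put
\[
\poly=\{x:\ba x\le b\},\qquad \cone=\{x:\ba x\le0\},\qquad \Hn=\{x\in\poly\cap\Z^q_{\ge0}:\one\cdot x=n\}.
\]
The cone $\cone$ is denoted by $\poly_{\le0}$ in~\cite{Xia21}. We write $d$ for the dimension of its span.
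\end{dfn}

In Example~\ref{ex:intro} we have $q=3$, $\cone=\{x:x_1=x_2\ge x_3\}$, and $d=2$. The uniform distribution lies in $\cone$, on its relative boundary.

\paragraph{A first look at the three cases.} If $\Hn$ is empty, no outcome lies in $\poly$. If $\mu/n$ stays away from $\cone$, then $\X\in\poly$ is a large deviation. Otherwise $\poly$ confines $q-d$ independent linear forms to a bounded range, and each of them should cost a factor $n^{-1/2}$.

\begin{thm}[\bf Smoothed likelihood of PMV-in-polyhedron {\cite[Theorem~1]{Xia21}}]\label{thm:main}
Fix $q$, a closed and strictly positive $\Pi$ over $[q]$, and a polyhedron $\poly$ with an integer matrix. For every $n\ge1$,
\begin{align*}
\sup_{\vec\pi\in\Pi^n}\Pr(\X\in\poly)&=
\begin{cases}
0&\text{if }\Hn=\emptyset,\\
\exp(-\Theta(n))&\text{if }\Hn\ne\emptyset\text{ and }\CH\cap\cone=\emptyset,\\
\Theta(n^{(d-q)/2})&\text{if }\Hn\ne\emptyset\text{ and }\CH\cap\cone\ne\emptyset,
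\end{cases}\\
\inf_{\vec\pi\in\Pi^n}\Pr(\X\in\poly)&=
\begin{cases}
0&\text{if }\Hn=\emptyset,\\
\exp(-\Theta(n))&\text{if }\Hn\ne\emptyset\text{ and }\CH\not\subseteq\cone,\\
\Theta(n^{(d-q)/2})&\text{if }\Hn\ne\emptyset\text{ and }\CH\subseteq\cone.
\end{cases}
\end{align*}
\end{thm}

\paragraph{Remarks on the statement and the constants.} The conditions are those of the full statement in~\cite[Appendix~A.1]{Xia21}. As in that paper, the constants in the polynomial cases depend only on $\poly$ and $\epsilon$. Appendix~\ref{app:sketch} outlines the proof and Appendix~\ref{app:full} gives it in full.

\subsection{An Extension to Unions of Polyhedra}

Let $\mathcal C=\poly_1\cup\dots\cup\poly_I$, where each $\poly_i$ has an integer matrix and has cone $\cone_i$. Call $\poly_i$ \emph{active at $n$} if it contains a non-negative integer vector with sum $n$. For $p\in\CH$, define
\[
d_n(p)=\max_{i:\ \poly_i\text{ active at }n}\begin{cases}\dim\cone_i&\text{if }p\in\cone_i,\\-1&\text{otherwise,}\end{cases}
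\qquad \alpha_n=\max_{p\in\CH}d_n(p),\qquad \beta_n=\min_{p\in\CH}d_n(p),
\]
where $\max\emptyset=-\infty$. The value $-1$ plays the role of the negative weight in~\cite{Xia21}.

\begin{thm}[\bf Smoothed likelihood of PMV-in-$\mathcal C$ {\cite[Theorem~2]{Xia21}}]\label{thm:union}
Let $\Pi$ be closed and strictly positive. For every $n\ge1$,
\[
\sup_{\vec\pi\in\Pi^n}\Pr(\X\in\mathcal C)=
\begin{cases}
0&\text{if }\alpha_n=-\infty,\\
\exp(-\Theta(n))&\text{if }\alpha_n=-1,\\
\Theta(n^{(\alpha_n-q)/2})&\text{if }\alpha_n>0.
\end{cases}
\]
The infimum satisfies the same formula with $\beta_n$ in place of $\alpha_n$.
\end{thm}

\section{Smoothed Likelihood of Ties}\label{sec:ties}

Let $\ma$ be a set of $m\ge3$ alternatives. A vote is now a ranking of $\ma$, so $q=m!$, and an \emph{$n$-profile} is a list of $n$ votes. Fix a voting rule $r$, a number $2\le k\le m$, and a closed and strictly positive $\Pi$. Let $\tmax$ and $\tmin$ be the supremum and infimum over $\vec\pi\in\Pi^n$ of the probability that $r$ selects exactly $k$ winners. The scores and margins below are linear in the histogram, so they are defined for all $x\in\R^q$. The proofs for this section are in Appendix~\ref{app:ties}.

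\subsection{Integer Positional Scoring Rules}

Such a rule is given by integers $s_1\ge\dots\ge s_m$ with $s_1>s_m$. A vote awards $s_i$ points to its $i$-th alternative, and the alternatives with the most points win.

\begin{thm}[\bf Ties under scoring rules {\cite[Theorem~3]{Xia21}}]\label{thm:score}
If no $n$-profile has exactly $k$ winners, then $\tmax=\tmin=0$. Otherwise $\tmax$ (respectively, $\tmin$) is $\Theta(n^{-(k-1)/2})$ if $|r(p)|\ge k$ for some (respectively, every) $p\in\CH$, and is $\exp(-\Theta(n))$ if not.
\end{thm}

\subsection{Edge-Order-Based Rules}

Let $w_x(a,a')$ be the number of votes that prefer $a$ to $a'$ minus the number that prefer $a'$ to $a$. The \emph{edge order} of $x$ is the weak order that $w_x$ induces on ordered pairs of distinct alternatives. A rule is \emph{edge-order-based} if its winners depend only on this order. Copeland, maximin, Schulze, and ranked pairs are examples.

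If an edge order $O$ has $t$ tiers of positive weight, put $\ties(O)=\binom m2-t$. This equals the count used in~\cite{Xia21}. One weak order \emph{refines} another if it retains all strict comparisons of the other. Let $\mathcal O_n$ be the set of edge orders of $n$-profiles with exactly $k$ winners, and put
\[
\tau_n(p)=\min\{\ties(O):O\in\mathcal O_n\text{ refines the edge order of }p\},\qquad\min\emptyset=\infty.
\]

\begin{thm}[\bf Ties under edge-order-based rules {\cite[Theorem~4]{Xia21}}]\label{thm:eo}
If $\mathcal O_n=\emptyset$, then $\tmax=\tmin=0$. Otherwise let $\tau$ be the minimum (respectively, maximum) of $\tau_n$ over $\CH$. Then $\tmax$ (respectively, $\tmin$) is $\Theta(n^{-\tau/2})$ if $\tau<\infty$, and is $\exp(-\Theta(n))$ if $\tau=\infty$.
\end{thm}

\subsection{STV and Coombs}

STV repeatedly deletes an alternative with the fewest first places, and Coombs one with the most last places. An alternative wins if it survives under some way of breaking ties. The winners are determined by the \emph{PUT structure} $W$. For each $B\subsetneq\ma$, it records the weak order $W(B)$ of $\ma\setminus B$ by plurality score (for STV) or veto score (for Coombs) after $B$ is deleted. Refinement is understood for each $B$ separately, and
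\[
\ties(W)=\sum_{B\subsetneq\ma}\bigl(m-|B|-\text{number of tiers of }W(B)\bigr).
\]

\begin{thm}[\bf Ties under STV and Coombs {\cite[Theorem~5 and Lemma~3]{Xia21}}]\label{thm:stv}
Theorem~\ref{thm:eo} holds for STV and Coombs, with PUT structures in place of edge orders. Moreover, for large $n$, a family $W$ of weak orders is the PUT structure of an $n$-profile if and only if, for every $B$, the greatest common divisor of the tier sizes of $W(B)$ divides $n$.
\end{thm}

Evaluating $\tau$ for individual rules is a separate combinatorial problem. It is treated in~\cite{Xia21}, and we do not revisit it.

\section{Future Work}

Strict positivity enters our proof only in building the menus and in the trivial bound $\epsilon^n$. It would be interesting to see whether other systems of two-element menus give a comparable theorem when some probabilities vanish. A second question is how the constants behave when $q$ grows with $n$.

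\appendix

\section{Materials for Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Proof Sketch}\label{app:sketch}

Lemma~\ref{lem:coins} is probabilistic and does not mention $\poly$. It says that each integer point near the mean has probability $\Omega(n^{-(q-1)/2})$, and that $\kappa$ independent equations hold with probability $O(n^{-\kappa/2})$. Lemma~\ref{lem:lattice} is geometric and does not mention $\X$. It says that $\poly$ imposes $q-d$ equations, up to finitely many right-hand sides, and supplies $n^{(d-1)/2}$ integer points near the mean. Together they give the two polynomial bounds. The exponential upper bound is Hoeffding's inequality for one row of $\ba$.

\subsubsection{Full Proof}\label{app:full}

\begin{lem}[\bf Two local estimates]\label{lem:coins}
Fix $q$ and $\epsilon>0$. Let $\vec\pi\in\Delta_\epsilon^n$, and let $X=\X$ have mean $\mu$.
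\begin{itemize}
\item[(a)] For every $\rho>0$ there are $c>0$ and $n_0$, depending only on $q,\epsilon,\rho$, such that for $n\ge n_0$,
\[
\Pr(X=y)\ge c\,n^{-(q-1)/2}\quad\text{for all }y\in\Z^q\text{ with }\one\cdot y=n\text{ and }|y-\mu|\le\rho\sqrt n.
\]
\item[(b)] There is $C$, depending only on $q,\epsilon$, such that for every linear map $F$ on $\R^q$ and every $v$,
\[
\Pr(FX=v)\le C\,n^{-\kappa/2},\quad\text{where }\kappa=\dim F(\mathcal Z).
\]
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1: Menus.} Put $\eta=\epsilon/q$. Independently of the others, agent $j$ draws the menu
\[
\begin{array}{lll}
\{i,q\}&\text{with probability }2\eta&(i<q),\\
\{i\}&\text{with probability }\pi_j(i)-\eta&(i<q),\\
\{q\}&\text{with probability }\pi_j(q)-(q-1)\eta,&
\end{array}
\]
and then votes for a uniformly random element of it. These probabilities are non-negative and sum to $1$, and the vote has distribution $\pi_j$.

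For $i<q$, let $N_i$ count the menus $\{i,q\}$, and let $S_i$ count the agents who hold that menu and vote $i$. Let $V$ be the histogram that would result if all agents with two-element menus voted $q$. Then
\begin{equation}\label{eq:rep}
X=V+\sum_{i<q}S_i\,(e_i-e_q).
\end{equation}
Given the menus, $V$ and the $N_i$ are fixed, and the $S_i\sim\mathrm{Bin}(N_i,1/2)$ are independent. Let $G$ be the event that $N_i\ge\eta n$ for all $i<q$. Since $N_i\sim\mathrm{Bin}(n,2\eta)$, (F1) gives $\Pr(G^c)\le qe^{-2\eta^2n}$.

\smallskip\noindent\textbf{Step 2: Proof of (a).} For $i<q$, the conditional mean of $X_i$ given the menus is $\nu_i=V_i+N_i/2$. This is a sum of $n$ independent variables in $[0,1]$, and its expectation is $\mu_i$. By (F1), the probability that $|\nu_i-\mu_i|>\sqrt{qn}$ for some $i<q$ is at most $2(q-1)e^{-2q}\le1/4$. So for large $n$, with probability at least $1/2$, the menus satisfy both $G$ and $|\nu_i-\mu_i|\le\sqrt{qn}$ for all $i<q$.

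Condition on such menus. As $X$ and $y$ both have sum $n$, we have $X=y$ exactly when $S_i=y_i-V_i$ for all $i<q$. These targets are integers, and
\[
|y_i-V_i-N_i/2|=|y_i-\nu_i|\le(\rho+\sqrt q)\sqrt n\le(\rho+\sqrt q)\,\eta^{-1/2}\sqrt{N_i}.
\]
By (F2), for large $n$ each target is hit with probability at least $c'N_i^{-1/2}\ge c'n^{-1/2}$, where $c'>0$ depends only on $q,\epsilon,\rho$. Hence $\Pr(X=y)\ge\frac12(c'n^{-1/2})^{q-1}$.

\smallskip\noindent\textbf{Step 3: Proof of (b).} The vectors $e_i-e_q$ span $\mathcal Z$. So there is $J\subseteq[q-1]$ of size $\kappa$ such that the vectors $F(e_i-e_q)$, $i\in J$, are linearly independent. Condition on the menus and on all $S_i$ with $i\notin J$. By~\eqref{eq:rep}, at most one value of $(S_i)_{i\in J}$ gives $FX=v$. On $G$, that value has probability at most $(\eta n)^{-\kappa/2}$ by (F2). Therefore
\[
\Pr(FX=v)\le(\eta n)^{-\kappa/2}+qe^{-2\eta^2n}\le Cn^{-\kappa/2}.\qedhere
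\]
\end{proof}

A row of $\ba$ is an \emph{implicit equality} if it vanishes on all of $\cone$. Let $\Aeq$ be the matrix of these rows; if there are none, it is the zero map.

\begin{lem}[\bf Integer points of $\poly$]\label{lem:lattice}
Suppose that $\cone\cap\Delta\ne\emptyset$.
\begin{itemize}
\item[(a)] We have $\dim\Aeq(\mathcal Z)=q-d$, and $\Aeq$ takes finitely many values on $\poly\cap\Z^q$.
\item[(b)] There are $\rho$ and $n_0$, depending only on $\poly$, with the following property. If $n\ge n_0$, $\Hn\ne\emptyset$, and $p\in\cone\cap\Delta$, then $\poly$ contains at least $n^{(d-1)/2}$ integer points $y$ with $\one\cdot y=n$ and $|y-np|\le\rho\sqrt n$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1: Proof of (a).} Each row outside $\Aeq$ is negative at some point of $\cone$. Adding these points and scaling, we obtain $u\in\cone$ with
\[
a_\ell\cdot u\le-1\quad\text{for every row }a_\ell\text{ outside }\Aeq.
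\]
If $\Aeq x=0$, then $u+tx\in\cone$ for small $t>0$. Thus $\cone$ spans $\ker\Aeq$, and $\Aeq$ has rank $q-d$. For $p\in\cone\cap\Delta$ and any $x$, the vector $x-(\one\cdot x)p$ lies in $\mathcal Z$ and has the same image under $\Aeq$ as $x$. So $\Aeq(\mathcal Z)=\Aeq(\R^q)$, which has dimension $q-d$.

If $a_\ell$ is an implicit equality, then (F3) makes $-a_\ell$ a non-negative combination of the rows of $\ba$. Hence $a_\ell\cdot x$ is bounded below on $\poly$, and it is bounded above by $b_\ell$. As $\Aeq$ is an integer matrix, it takes finitely many values on $\poly\cap\Z^q$.

\smallskip\noindent\textbf{Step 2: Constants.} For each of these values $v$, fix $h_v\in\mathcal Z$ with $\Aeq h_v=v$. The space $\mathcal Z\cap\ker\Aeq$ has dimension $(q-1)-(q-d)=d-1$. It is defined by integer equations, so it has a basis $g_1,\dots,g_{d-1}$ of integer vectors. Put
\[
D=\max_v|h_v|+\sum_i|g_i|,\qquad\lambda=\max_\ell\bigl(D|a_\ell|_1+|b_\ell|\bigr),
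\]
and choose $n_0\ge1$ with $\sqrt{n_0}\ge\lambda|\one\cdot u|$. All these choices depend only on $\poly$.

\smallskip\noindent\textbf{Step 3: Proof of (b).} Move from $np$ into the cone, to the point
\[
z=\bigl(n-\lambda\sqrt n\,(\one\cdot u)\bigr)\,p+\lambda\sqrt n\,u.
\]
The coefficient of $p$ is non-negative. Hence $\one\cdot z=n$, $\Aeq z=0$, and $a_\ell\cdot z\le-\lambda\sqrt n$ for every row outside $\Aeq$.

Take any $x\in\Hn$, however far from $z$, and let $v=\Aeq x$. Then $z+h_v-x$ lies in $\mathcal Z\cap\ker\Aeq$, so it equals $\sum_it_ig_i$ for some real $t_i$. Consider the points
\[
y=x+\sum_ik_ig_i,\qquad k_i\in\Z,\quad|k_i-t_i|\le\sqrt n.
\]
Each $k_i$ has at least $\sqrt n$ choices, so these are at least $n^{(d-1)/2}$ distinct integer points, all with sum $n$. Since $y-z=h_v+\sum_i(k_i-t_i)g_i$, we have $|y-z|\le D\sqrt n$.

Each $y$ satisfies the constraints in $\Aeq$, because $\Aeq y=\Aeq x$. For every other row,
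\[
a_\ell\cdot y\le-\lambda\sqrt n+D|a_\ell|_1\sqrt n\le-|b_\ell|\sqrt n\le b_\ell.
\]
So $y\in\poly$. Finally, $|y-np|\le\rho\sqrt n$ with $\rho=D+\lambda(|u|+|\one\cdot u|)$.
\end{proof}

We say that $\vec\pi$ \emph{tracks} a point $p$ if $|\mu-np|\le q$.

\begin{prop}[\bf Bounds for a given $\vec\pi$]\label{prop:bounds}
Let $\vec\pi\in\Delta_\epsilon^n$ and $P=\Pr(\X\in\poly)$.
\begin{itemize}
\item[(i)] If $\Hn\ne\emptyset$, then $P\ge\epsilon^n$.
\item[(ii)] If $\vec\pi$ tracks a point of a fixed compact set $Q$ disjoint from $\cone$, then $P\le Ce^{-cn}$.
\item[(iii)] If $\cone\cap\Delta\ne\emptyset$, then $P\le Cn^{(d-q)/2}$.
\item[(iv)] If $\Hn\ne\emptyset$ and $\vec\pi$ tracks a point of $\cone\cap\Delta$, then $P\ge cn^{(d-q)/2}$.
\end{itemize}
The constants $c,C>0$ depend only on $\poly$ and $\epsilon$, and in (ii) also on $Q$.
\end{prop}

\begin{proof}
(i) Every sequence of $n$ votes has probability at least $\epsilon^n$.

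(ii) The continuous function $p\mapsto\max_\ell a_\ell\cdot p$ is positive on $Q$, so it is at least some $\delta>0$ there. Thus some row has $a_\ell\cdot\mu\ge\delta n-q|a_\ell|_1$, which exceeds $b_\ell+\delta n/2$ for large $n$. By (F1),
\[
P\le\Pr(a_\ell\cdot\X\le b_\ell)\le\exp\bigl(-\delta^2n/(8|a_\ell|^2)\bigr).
\]
Small $n$ are absorbed by $C$.

(iii) By Lemma~\ref{lem:lattice}(a), the event $\X\in\poly$ forces $\Aeq\X$ into a fixed finite set. By Lemma~\ref{lem:coins}(b) with $\kappa=q-d$, each element of that set has probability $O(n^{(d-q)/2})$.

(iv) For large $n$, Lemma~\ref{lem:lattice}(b) gives $n^{(d-1)/2}$ integer points of $\poly$ with sum $n$, all within $(\rho+q)\sqrt n$ of $\mu$. By Lemma~\ref{lem:coins}(a), each has probability $\Omega(n^{-(q-1)/2})$. Multiply the two bounds. The finitely many remaining $n$ are covered by (i).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
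Every $\vec\pi\in\Pi^n$ tracks the point $\mu/n\in\CH$. Conversely, every $p\in\CH$ is tracked by some $\vec\pi\in\Pi^n$. To see this, use (F4) to write $p=\sum_{t\le q}\theta_t\pi^t$ as a convex combination with $\pi^t\in\Pi$. Round the numbers $\theta_tn$ up or down to integers $n_t$ with sum $n$, and give $\pi^t$ to $n_t$ agents.

The $0$ cases are immediate, so assume $\Hn\ne\emptyset$. Part (i) of Proposition~\ref{prop:bounds} gives both exponential lower bounds, and part (iii) gives both polynomial upper bounds. Four bounds remain.
\begin{itemize}
\item \textbf{Sup, $\CH\cap\cone=\emptyset$.} Part (ii) with $Q=\CH$ applies to every $\vec\pi\in\Pi^n$.
\item \textbf{Sup, $\CH\cap\cone\ne\emptyset$.} Part (iv) applies to a $\vec\pi$ that tracks a point of $\CH\cap\cone$.
\item \textbf{Inf, $\CH\not\subseteq\cone$.} Fix $p\in\CH\setminus\cone$. Part (ii) with $Q=\{p\}$ applies to a $\vec\pi$ that tracks $p$.
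\item \textbf{Inf, $\CH\subseteq\cone$.} Part (iv) applies to every $\vec\pi\in\Pi^n$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:union}}

\begin{proof}
There are finitely many possibilities for the set of active polyhedra. We may therefore restrict attention to those $n$ that share one such set, so that $d_n$ does not depend on $n$. If the set is empty, the probability is $0$. Otherwise it is at least $\epsilon^n$, and
\[
\max_{i\text{ active}}\Pr(\X\in\poly_i)\le\Pr(\X\in\mathcal C)\le I\max_{i\text{ active}}\Pr(\X\in\poly_i).
\]

\noindent\textbf{The sup part.} The supremum over $\vec\pi$ commutes with the maximum over $i$, so Theorem~\ref{thm:main} gives the claim.

\smallskip\noindent\textbf{The inf part.} Fix $p$ with $d_n(p)=\beta_n$, and let $\vec\pi\in\Pi^n$ track $p$. By Proposition~\ref{prop:bounds}(ii), each active $\poly_i$ with $p\notin\cone_i$ has exponentially small probability. By (iii), each active $\poly_i$ with $p\in\cone_i$ has probability $O(n^{(\beta_n-q)/2})$, and there is no such $\poly_i$ if $\beta_n=-1$. This proves the upper bounds.

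If $\beta_n>0$, then for every $\vec\pi\in\Pi^n$ some active $\poly_i$ has $\mu/n\in\cone_i$ and $\dim\cone_i\ge\beta_n$. Part (iv) gives the matching lower bound.
\end{proof}

\section{Materials for Section~\ref{sec:ties}}\label{app:ties}

Two observations serve all three proofs.

\paragraph{Dimensions.} Let $E$ and $S$ be integer matrices such that $\{x:Ex=0,\ Sx\le-\one\}$ is non-empty. Its cone $\{x:Ex=0,\ Sx\le0\}$ contains a point with $Sx<0$, and hence a neighborhood of that point in $\ker E$. The cone therefore has dimension $q-\operatorname{rank}E$.

\paragraph{Swaps.} Let $a\ne a'$ and $B\subseteq\ma\setminus\{a,a'\}$. Take a ranking $R$ that lists $B$, then $a$, then $a'$, then the rest. Let $R'$ be $R$ with $a$ and $a'$ exchanged, and put $\sigma(B,a,a')=e_R-e_{R'}\in\mathcal Z$. Such swaps underlie McGarvey's construction~\cite{McG53} and the proof of~\cite[Lemma~3]{Xia21}.

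\subsection{Proof of Theorem~\ref{thm:score}}

\begin{proof}
For $T\subseteq\ma$ with $|T|=k$, let $\poly^T$ require that the scores in $T$ be equal and exceed every other score by at least $1$. A histogram lies in $\poly^T$ exactly when its winner set is $T$. A vector $p$ lies in the cone of $\poly^T$ exactly when $T\subseteq r(p)$. By symmetry, at each $n$ either all the $\poly^T$ are active or none is.

Choose $i$ with $s_i>s_{i+1}$. For $|B|=i-1$, the swap $\sigma(B,a,a')$ changes the vector of scores by $(s_i-s_{i+1})(e_a-e_{a'})$. So every sum-zero vector of scores comes from some $x\in\R^q$, and the equations of $\poly^T$ have rank $k-1$. When the $\poly^T$ are active, it follows that $d_n(p)=q-k+1$ if $|r(p)|\ge k$, and $d_n(p)=-1$ otherwise. Apply Theorem~\ref{thm:union}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eo}}

\begin{proof}
Let $O$ be the edge order of a profile with exactly $k$ winners. Let $\poly^O$ require that pairs tied in $O$ have equal weights, and that each strict comparison of $O$ hold with a gap of at least $1$. The histograms in $\poly^O$ are those with edge order $O$, so $\poly^O$ is active at $n$ exactly when $O\in\mathcal O_n$. A vector $p$ lies in its cone exactly when $O$ refines the edge order of $p$.

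The swap $\sigma(\emptyset,a,a')$ changes only $w_x(a,a')$ and $w_x(a',a)$. Hence $x\mapsto w_x$ maps onto the $\binom m2$-dimensional space of antisymmetric weightings. The weightings that satisfy the equations of $O$ have one free parameter for each of the $t$ positive tiers. So the equations have rank $\binom m2-t=\ties(O)$. When $\mathcal O_n\ne\emptyset$, it follows that $d_n(p)=q-\tau_n(p)$ if $\tau_n(p)<\infty$, and $d_n(p)=-1$ otherwise. Apply Theorem~\ref{thm:union}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stv}}

\begin{proof}
Reversing all rankings turns last places into first places. This reverses each order $W(B)$ and preserves its tier sizes, so it suffices to do the calculations for STV. Let $P_B(x)\in\R^{\ma\setminus B}$ be the vector of plurality scores after $B$ is deleted. Its entries sum to $\one\cdot x$.

\smallskip\noindent\textbf{Step 1: Prescribing the scores.} Suppose that vectors $\gamma_B\in\Z^{\ma\setminus B}$, $B\subsetneq\ma$, all have the same sum. We claim that some $x\in\Z^q$ has $P_B(x)=\gamma_B$ for all $B$. Start from any integer vector with that sum, and treat the sets $B$ in order of increasing size. Adding $\sigma(B,a,a')$ changes $P_B$ by $e_a-e_{a'}$, and it affects $P_{B'}$ only if $B'\supseteq B$. So such swaps correct $P_B$ without disturbing any set treated earlier.

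\smallskip\noindent\textbf{Step 2: The exponent.} Define $\poly^W$ like $\poly^O$, using the comparisons in all the orders $W(B)$. By Step~1 and linearity, the vectors $P_B(x)$ can be arbitrary sum-zero vectors, independently for different $B$. The equations of $\poly^W$ therefore have rank $\ties(W)$. Conclude as for Theorem~\ref{thm:eo}.

\smallskip\noindent\textbf{Step 3: Realizable structures.} The divisibility condition is necessary, because the scores are constant on tiers and sum to $n$. Conversely, assume the condition and write $n=m!\,N+n'$ with $0\le n'<m!$. The greatest common divisor of the tier sizes of $W(B)$ divides $m-|B|$, hence $m!$, and hence $n'$. By B\'ezout's identity, some integer vector $\gamma_B$ with sum $n'$ is constant on these tiers. After adding a large multiple of a sum-zero integer vector that induces $W(B)$, we may assume that $\gamma_B$ induces $W(B)$.

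Step~1 now gives $x\in\Z^q$ with sum $n'$ and structure $W$. It can be chosen to depend only on $(W,n')$, for which there are finitely many possibilities. The vector $x+N\one$ has sum $n$ and the same structure, and it is non-negative once $n$ is large.
\end{proof}

\end{document}
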